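\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ball}{\mathrm{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dom}{D}

\title[A short proof of the Kato square root property on open sets]
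{A short proof of \\ the Kato square root property on open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Kato square root property for elliptic systems
with mixed boundary conditions on open sets that are locally uniform near the
Neumann parts and have Ahlfors--David regular Dirichlet parts. The proof works
with ordinary mollifiers and dyadic cubes. The boundary conditions produce one
error term, which Hardy's inequality controls, so that no regularity theory for
the Laplacian is needed. In the Carleson measure estimate, a quadratic
minimization and a telescoping sum replace the stopping time argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $O\subseteq\R^n$, $n\ge2$, be open, and consider for $u\colon O\to\C^m$ the
system
\[
 Lu=-\sum_{j,k=1}^n\partial_j(a_{jk}\partial_ku)
    -\sum_{j=1}^n\partial_j(a_{j0}u)+\sum_{k=1}^na_{0k}\partial_ku+a_{00}u .
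\]
The component $u_i$ is required to vanish on a closed set
$D_i\subseteq\partial O$, which may be empty, and satisfies the natural boundary
condition elsewhere. Accordingly, the energy space is
$V(O)=\bigoplus_{i=1}^mW^{1,2}_{D_i}(O)$, see Definition~\ref{def:sobolev}. Put
$N=(n+1)m$ and $Tu=(u,\nabla u)$. We assume that
$B=(a_{jk})_{j,k=0}^n\colon O\to\C^{N\times N}$ is measurable and that, for some
$0<\lambda\le\Lambda$,
\begin{equation}\label{eq:garding}
 \|B\|_\infty\le\Lambda,\qquad
 \Re\int_O\langle BTu,Tu\rangle\ge\lambda\|Tu\|_2^2\quad(u\in V(O)).
\end{equation}
The form method then realizes $L$ as a maximal accretive operator in $L^2(O)^m$.
Kato's problem asks whether its square root has domain $V(O)$.

On $\R^n$, the problem was solved by Auscher, Hofmann, Lacey, McIntosh and
Tchamitchian~\cite{AHLMT}, see~\cite{AHMT} for systems. Lipschitz domains
followed in~\cite{AT}. Mixed boundary conditions became accessible through the
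first-order method of Axelsson, Keith and McIntosh~\cite{AKM,AKM-QE}, and the
geometric requirements were lowered in~\cite{EHT} and then by Bechtel, Egert and
Haller-Dintelmann~\cite{BEH}. The latter authors proved the following theorem
when all $D_i$ coincide. The general statement, with a second-order proof, is due
to Bechtel, Hutcheson, Schmatzler, Tasci and Wittig~\cite[Thm.~1.1]{BHSTW}.

\begin{theorem}[Kato square root property]\label{thm:main}
Assume for $i=1,\dots,m$ that $D_i$ is Ahlfors--David regular
(Definition~\ref{def:AD}) and that $O$ is locally uniform near
$\partial O\setminus D_i$ (Definition~\ref{def:uniform}). Then
$\dom(\sqrt L)=V(O)$ and
\[
 \|\sqrt Lu\|_2\approx\|u\|_2+\|\nabla u\|_2\qquad(u\in V(O)),
\]
with constants that depend only on $\lambda$, $\Lambda$, $n$, $m$ and the
geometry.
\end{theorem}

The proofs in~\cite{BEH} and~\cite{BHSTW} both rest on the identification of the
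domain of $(1-\Delta)^s$ under mixed boundary conditions for some $s>1/2$. This
draws on potential theory and on interpolation of fractional Sobolev spaces with
partially vanishing trace. Both proofs also use Christ's dyadic cubes in $O$.
They therefore treat interior thick sets with porous boundary first, and reach
the general case by enlarging $O$. The recent work~\cite{BR} on Robin conditions
relies on the same type of regularity result and dyadic structure.

The purpose of this article is a proof of Theorem~\ref{thm:main} that needs none
of these tools. We keep the outline of~\cite{AHLMT,BHSTW}: a quadratic estimate
is reduced to a Carleson measure estimate, which is verified with $T(b)$-type
test functions. Two steps are carried out differently.

The first is the smoothing. Mollifiers commute with $T$ but destroy the Dirichlet
condition. In~\cite{BHSTW} they are replaced by resolvents of $TT^*$, and this is
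what calls for regularity theory. Instead, we extend $u$ to a function $U$ on
$\R^n$, delete the part of $U_i$ within distance $2t$ of $D_i$, and then mollify
at scale $t$. The result satisfies the Dirichlet condition. Summed over dyadic
scales, the deletion costs
\[
 \sum_t\frac1{t^2}\int_{\{\dist(\cdot,D_i)\le2t\}}|U_i|^2
 \les\int\frac{|U_i|^2}{\dist(\cdot,D_i)^2},
\]
which is the left-hand side of Hardy's inequality. From then on, all averages are
taken over Euclidean cubes, and it is irrelevant how much of a cube lies in $O$.
Hardy inequalities have been used in this area before, in the regularity theory
of~\cite{EHT} and in the $L^p$ theory of~\cite{ABHR}.

The second is the passage from the test functions to the Carleson measure
estimate. The usual argument combines a decomposition into sectors, a stopping
time and a John--Nirenberg lemma, see~\cite{AHLMT,GH,BHSTW}. In
Lemma~\ref{lem:min} we minimize a quadratic functional on each cube. The minimum
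for a cube exceeds the sum of the minima for its children by at least a fixed
multiple of the quantity to be summed, so the estimate follows by telescoping.
This is in the spirit of Bellman functions~\cite{Volberg} and of the subadditive
energies in homogenization~\cite{DM}, but we have not seen the argument elsewhere.

Apart from textbook material, we quote only the Sobolev extension theorem
of~\cite{BBHT} (Theorem~\ref{thm:ext} below), which both earlier proofs use as
well. In particular, we assume neither the square root property on $\R^n$ nor any
$T(b)$ theorem.

\subsection*{Notation}

Constants in $\les$ and $\approx$ have the dependence stated in
Theorem~\ref{thm:main}. The norm $\|f\|_2$ is taken over the set on which $f$ is
defined. We write $\langle\cdot,\cdot\rangle$ for the inner product of $\C^k$,
$(\cdot,\cdot)_O$ for that of $L^2(O)^k$, and $(f)_E$ for the mean of $f$ over
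$E$. The uncentered Hardy--Littlewood maximal operator over cubes is $\cM$. A sum
$\sum_t$ always runs over the \emph{dyadic scales} $t=1,\frac12,\frac14,\dots$

\section{Geometric setup}\label{sec:geometry}

The two hypotheses of Theorem~\ref{thm:main} are defined as in~\cite{BEH,BHSTW}.

\begin{definition}\label{def:AD}
A closed set $D\subseteq\R^n$ is \emph{Ahlfors--David regular} if
$\cH^{n-1}(D\cap\Ball(y,r))\approx r^{n-1}$ for all $y\in D$ and $0<r<\diam D$.
\end{definition}

\begin{definition}\label{def:uniform}
For $\Gamma\subseteq\partial O$ put
$\Gamma_\delta=\{z:\dist(z,\Gamma)<\delta\}$. The set $O$ is \emph{locally
uniform near $\Gamma$} if there are $\eps\in(0,1]$, $\delta\in(0,\infty]$ and
$c>0$ with the following properties.
\begin{enumerate}[(1)]
\item Any $x,y\in O\cap\Gamma_\delta$ with $0<|x-y|<\delta$ are the endpoints of
a curve in $O$ of length at most $|x-y|/\eps$ whose points $z$ satisfy
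\[
 \dist(z,\partial O\cap\Gamma_\delta)\ge\eps\,\frac{|z-x|\,|z-y|}{|x-y|}.
\]
\item Each component of $O$ whose boundary meets $\Gamma$ has diameter at
least~$c$.
\end{enumerate}
\end{definition}

\subsection{Sobolev spaces}

\begin{definition}\label{def:sobolev}
Let $\Xi\in\{O,\R^n\}$ and let $D\subseteq\partial O$ be closed. Then
$W^{1,2}_D(\Xi)$ is the closure in $W^{1,2}(\Xi)$ of
$\{\varphi|_\Xi:\varphi\in C_c^\infty(\R^n\setminus D)\}$. We put
$V(\Xi)=\bigoplus_{i=1}^mW^{1,2}_{D_i}(\Xi)$, with norm $\|Tu\|_2$.
\end{definition}

Restriction maps $V(\R^n)$ into $V(O)$. By truncation and mollification,
$W^{1,2}_D(\R^n)$ contains every function in $W^{1,2}(\R^n)$ whose support has
positive distance to $D$. It follows by density that $V(O)$ is stable under
multiplication by bounded Lipschitz functions on $\R^n$.

\begin{theorem}[Extension operator, \cite{BBHT}]\label{thm:ext}
Let $D\subseteq\partial O$ be closed and let $O$ be locally uniform near
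$\partial O\setminus D$. There is a linear operator $\cE$ with $(\cE u)|_O=u$
that is bounded from $L^2(O)$ to $L^2(\R^n)$ and from $W^{1,2}_D(O)$ to
$W^{1,2}_D(\R^n)$.
\end{theorem}

This is \cite[Thm.~1.2]{BBHT} with $k=1$, $p=2$ and $\ell\in\{0,1\}$. Its
geometric hypothesis follows from Definition~\ref{def:uniform} by
\cite[Prop.~2.5]{BEH}. The spaces in~\cite{BBHT} are defined with a larger class
of test functions. On $O$ they contain ours, and on $\R^n$ they agree with ours
by the preceding paragraph.

\subsection{Hardy's inequality}

Functions in $W^{1,2}_D(\R^n)$ vanish almost everywhere on $D$, and we read $0/0$
as $0$. The next lemma is classical~\cite{Ancona,Lewis}. We include a proof by
the pointwise method of Haj{\l}asz~\cite{Hajlasz} and
Kinnunen--Martio~\cite{KM}.

\begin{lemma}[Hardy's inequality]\label{lem:hardy}
If $D$ is Ahlfors--David regular and has more than one point, then
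$\|U/\dist(\cdot,D)\|_2\les\|U\|_2+\|\nabla U\|_2$ for all
$U\in W^{1,2}_D(\R^n)$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume $U\in C_c^\infty(\R^n\setminus D)$. The points $x$
with $\dist(x,D)\ge\diam(D)/8$ contribute at most a multiple of $\|U\|_2$. So let
$0<r:=\dist(x,D)<\diam(D)/8$, pick $y\in D$ with $|x-y|=r$, and put
$\Omega=\Ball(y,2r)$ and $h=|\nabla U|^{3/2}$. For $z\in\Omega$, the potential
estimate \cite[Lem.~7.16]{GT} and H\"older's inequality give
\[
 |U(z)-(U)_\Omega|^{3/2}
 \les\Bigl(\int_\Omega\frac{|\nabla U(w)|}{|z-w|^{n-1}}\dd w\Bigr)^{3/2}
 \les r^{1/4}\int_\Omega\frac{h(w)}{|z-w|^{n-5/4}}\dd w .
\]
For $z=x$ the right-hand side is $\les r^{3/2}\cM h(x)$. Next, average over
$z\in D\cap\Omega$, where $U(z)=0$. We have
$\cH^{n-1}(D\cap\Omega)\approx r^{n-1}$, and
$\cH^{n-1}(D\cap\Ball(w,s))\les s^{n-1}$ for all $w$ and $s\le4r$. Summing over
dyadic annuli around $w\in\Omega$, we find that the average of $|z-w|^{5/4-n}$ is
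$\les r^{5/4-n}$. Hence
\[
 |(U)_\Omega|^{3/2}\les r^{3/2-n}\int_\Omega h\les r^{3/2}\cM h(x).
\]
Altogether $|U(x)|^2/r^2\les(\cM h(x))^{4/3}$, and $\cM$ is bounded on $L^{4/3}$.
\end{proof}

Apply Theorem~\ref{thm:ext} to each component to obtain
$\cE\colon V(O)\to V(\R^n)$. Since points have zero capacity for $n\ge2$, we may
now replace any $D_i$ that is a single point by $\emptyset$ without changing
$V(O)$ or $V(\R^n)$. Put $d_i=\dist(\cdot,D_i)$, with $d_i=\infty$ if
$D_i=\emptyset$. The following consequence is all that we will use of the
geometry.

\begin{corollary}\label{cor:geometry}
Each $u\in V(O)$ has an extension $U=\cE u\in V(\R^n)$ with
\[
 \|U\|_2\les\|u\|_2,\qquad \|TU\|_2+\sum_{i=1}^m\|U_i/d_i\|_2\les\|Tu\|_2 .
\]
\end{corollary}

\section{Elliptic operator}\label{sec:operator}

By definition, $u\in\dom(L)$ and $Lu=f\in L^2(O)^m$ if $u\in V(O)$ and
$(BTu,T\varphi)_O=(f,\varphi)_O$ for all $\varphi\in V(O)$. We recall some facts
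from \cite[Ch.~V, VI]{Kato} and \cite[Ch.~7]{Haase} that hold for every bounded
and coercive form. The operator $L$ is invertible and maximal accretive, so
$R_t:=(1+t^2L)^{-1}$ is a contraction for $t>0$. Its domain is dense in $V(O)$
and is a core for $\sqrt L$. The adjoint $L^*$ has the coefficients $B^*$, which
again satisfy~\eqref{eq:garding}, and $\sqrt{L^*}=(\sqrt L)^*$. Finally,
McIntosh's theorem \cite[Thm.~7.3.1]{Haase} applies to every injective maximal
accretive operator and gives, with an absolute constant,
\begin{equation}\label{eq:mcintosh}
 \|f\|_2^2\les\int_0^\infty\|s\sqrt LR_sf\|_2^2\,\frac{\mathrm ds}s
 \qquad(f\in L^2(O)^m).
\end{equation}

We define the usual operators $\Theta_t=t(1+t^2L)^{-1}T^*B$ through the
Lax--Milgram lemma.

\begin{definition}
For $t>0$ and $F\in L^2(O)^N$, let $\Theta_tF$ be the unique $v\in V(O)$ with
\begin{equation}\label{eq:theta}
 (v,\varphi)_O+t^2(BTv,T\varphi)_O=t\,(BF,T\varphi)_O\qquad(\varphi\in V(O)).
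\end{equation}
For $F\in L^2(\R^n)^N$ put $\Theta_tF=\Theta_t(F|_O)$.
\end{definition}

If $u\in V(O)$, then $(u-R_tu)/t$ solves~\eqref{eq:theta} with $F=Tu$. Thus
\begin{equation}\label{eq:gradient}
 \Theta_tTu=\frac{u-R_tu}t=tLR_tu,\qquad\|\Theta_tTu\|_2\le\frac2t\|u\|_2 .
\end{equation}
Off-diagonal decay follows from Davies' method of exponential weights.

\begin{lemma}[Weighted energy estimate]\label{lem:energy}
Let $\alpha=\min(1,\lambda)/(6\Lambda)$. If $\rho\colon\R^n\to(0,\infty)$ is
bounded and Lipschitz with $|\nabla\rho|\le\alpha\rho/t$, then
\[
 \|\rho\,\Theta_tF\|_2+t\,\|T(\rho\,\Theta_tF)\|_2\les\|\rho F\|_2 .
\]
In particular, this holds for $\rho=1$.
\end{lemma}

\begin{proof}
Put $v=\Theta_tF$, $w=\rho v$ and
$g=(0,v\,\partial_1\rho,\dots,v\,\partial_n\rho)$. Then $\rho Tv=Tw-g$ and
$T(\rho w)=\rho(Tw+g)$, so \eqref{eq:theta} with $\varphi=\rho w$ reads
\[
 \|w\|_2^2+t^2\bigl(B(Tw-g),Tw+g\bigr)_O=t\,(B\rho F,Tw+g)_O .
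\]
Let $X^2=\|w\|_2^2+t^2\|Tw\|_2^2$. Since $t\|g\|_2\le\alpha X$ and $\alpha\le1$,
taking real parts and using~\eqref{eq:garding} gives
\[
 \min(1,\lambda)X^2\le3\alpha\Lambda X^2+2\Lambda X\|\rho F\|_2 .
\]
By the choice of $\alpha$, the first term on the right can be absorbed.
\end{proof}

\section{Review on dyadic cubes}\label{sec:dyadic}

For a dyadic scale $t$, let $\Box_t$ be the family of cubes $t(k+[0,1)^n)$,
$k\in\mathbb Z^n$, and let $\Box=\bigcup_t\Box_t$. The side length of $Q$ is
$\ell(Q)$. Sums over $R\subseteq Q$ refer to $R\in\Box$ and include $R=Q$. For
$F\in L^2(\R^n)^k$, let $\A_tF$ equal $(F)_Q$ on each $Q\in\Box_t$. We need two
standard facts.

\begin{lemma}[Averages suppress high frequencies]\label{lem:average}
For $F\in L^2(\R^n)^k$,
\[
 \|\A_tF\|_2^2\les\int_{\R^n}|t\zeta|^{-1/2}\,|\hat F(\zeta)|^2\dd\zeta .
\]
\end{lemma}

\begin{proof}
Put $h=\A_tF$. If $h(x+y)\ne h(x)$, then $x$ and $x+y$ both lie within distance
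$|y|$ of the boundaries of their cubes. Such points fill at most the fraction
$2n|y|/t$ of each cube, so
$\|h(\cdot+y)-h\|_2^2\les\min(1,|y|/t)\|h\|_2^2$. By Plancherel's theorem,
\[
 \int|t\zeta|^{1/2}|\hat h|^2\dd\zeta
 \approx t^{1/2}\int\frac{\|h(\cdot+y)-h\|_2^2}{|y|^{n+1/2}}\dd y
 \les\|h\|_2^2 .
\]
Now apply the Cauchy--Schwarz inequality to
$\|h\|_2^2=\int\langle F,h\rangle=\int\langle\hat F,\hat h\rangle$.
\end{proof}

\begin{lemma}[Carleson's inequality]\label{lem:carleson}
If numbers $\sigma_Q\ge0$ satisfy $\sum_{R\subseteq Q}\sigma_R\le C|Q|$ for all
$Q\in\Box$, then $\sum_{Q\in\Box}\sigma_Q|(F)_Q|^2\les C\|F\|_2^2$.
\end{lemma}

\begin{proof}
The maximal cubes among those with $|(F)_Q|>s$ are disjoint and lie in
$\{\cM F>s\}$. Hence $\sum_{|(F)_Q|>s}\sigma_Q\le C|\{\cM F>s\}|$. Integrate
against $2s\dd s$ and use the $L^2$ bound for $\cM$.
\end{proof}

\section{Reduction to a quadratic estimate}\label{sec:reduction}

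The following reduction is well known. We state it for dyadic scales.

\begin{proposition}\label{prop:reduction}
Theorem~\ref{thm:main} holds provided that, for all $B$
satisfying~\eqref{eq:garding},
\begin{equation}\label{eq:QE}\tag{QE}
 \sum_t\|\Theta_tTu\|_2^2\les\|Tu\|_2^2\qquad(u\in V(O)).
\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\dom(L)$. For $s\ge t$ we have $R_s=(\theta+(1-\theta)R_s)R_t$ with
$\theta=t^2/s^2$, hence $\|LR_su\|_2\le\|LR_tu\|_2$. Use this for $s\in[t,2t]$,
and use $\|sLR_su\|_2\le2\|u\|_2/s$ for $s\ge2$. Then \eqref{eq:mcintosh},
\eqref{eq:gradient} and~\eqref{eq:QE} yield
\[
 \|\sqrt Lu\|_2^2\les\int_0^\infty\|sLR_su\|_2^2\,\frac{\mathrm ds}s
 \les\sum_t\|\Theta_tTu\|_2^2+\|u\|_2^2\les\|Tu\|_2^2 .
\]
As $\dom(L)$ is dense in $V(O)$ and $\sqrt L$ is closed,
$V(O)\subseteq\dom(\sqrt L)$ and the estimate extends to $V(O)$. The same is true
for $L^*$. Therefore, for $u\in\dom(L)$,
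\[
 \lambda\|Tu\|_2^2\le|(Lu,u)_O|=|(\sqrt Lu,\sqrt{L^*}u)_O|
 \les\|\sqrt Lu\|_2\|Tu\|_2 .
\]
Since $\dom(L)$ is a core for $\sqrt L$, the reverse inclusion and estimate
follow.
\end{proof}

\section{Principal part approximation}\label{sec:ppa}

For $Q\in\Box_t$ and $F\in L^2(\R^n)^N$ put
$\Theta_QF=(\Theta_tF)|_{Q\cap O}$, which is $0$ if $Q$ misses $O$.
Lemma~\ref{lem:energy} with $\rho_Q=e^{-\alpha\dist(\cdot,Q)/t}$ gives
\begin{equation}\label{eq:local}
 \|\Theta_QF\|_2\les\|\rho_QF\|_2 .
\end{equation}
By density, $\Theta_Q$ and~\eqref{eq:local} extend to all $F$ with
$\rho_QF\in L^2(\R^n)^N$. This includes the constant functions, because
$\|\rho_Q\|_2^2\approx|Q|$.

\begin{definition}[Principal part]
Let $\gamma_Q\colon\C^N\to L^2(Q\cap O)^m$ be the restriction of $\Theta_Q$ to
the constants. The approximation error at scale $t$ is the seminorm
\[
 S_t(F)=\Bigl(\sum_{Q\in\Box_t}\|\Theta_QF-\gamma_Q(F)_Q\|_2^2\Bigr)^{1/2}
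 \qquad(F\in L^2(\R^n)^N).
\]
\end{definition}

\begin{lemma}\label{lem:S}
For every dyadic scale $t$ we have
\begin{enumerate}[\upshape(a)]
\item $S_t(F)\les\|\Theta_tF\|_2+\|\A_tF\|_2$ for $F\in L^2(\R^n)^N$,
\item $S_t(F)\les t\|\nabla F\|_2$ for $F\in W^{1,2}(\R^n)^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\|\gamma_Q\|^2\les|Q|$ by~\eqref{eq:local}. For (b), note
that $\rho_Q(x+y)\les e^{-\alpha|y|/t}$ when $x\in Q$. By \eqref{eq:local} and
Jensen's inequality,
\[
 \|\Theta_Q(F-(F)_Q)\|_2^2
 \les t^{-n}\int_Q\int_{\R^n}e^{-2\alpha|y|/t}\,|F(x+y)-F(x)|^2\dd y\dd x .
\]
Sum over $Q\in\Box_t$ and use $\|F(\cdot+y)-F\|_2\le|y|\,\|\nabla F\|_2$.
\end{proof}

We come to the first of the two main steps.

\begin{proposition}[Principal part approximation]\label{prop:ppa}
For $u\in V(O)$,
\[
 \sum_tS_t(T\cE u)^2\les\|Tu\|_2^2 .
\]
\end{proposition}

\begin{proof}
Put $U=\cE u$ and $F=TU$. Fix an even function $p\in C_c^\infty(\Ball(0,1))$ with
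$\int p=1$, and let $P_t$ be convolution with $t^{-n}p(\cdot/t)$. It commutes
with $T$. Lemma~\ref{lem:S}(b) for $P_tF$ and Lemma~\ref{lem:S}(a) for $(1-P_t)F$
give
\begin{equation}\label{eq:split}
 S_t(F)\les t\|\nabla P_tF\|_2+\|\A_t(1-P_t)F\|_2+\|\Theta_tT(1-P_t)U\|_2 .
\end{equation}

\textbf{Step 1}: restoring the Dirichlet condition. Let $H_t$ have the components
$\mathbf 1_{\{d_i\le2t\}}U_i$. The $i$-th component of
$P_t(U-H_t)\in W^{1,2}(\R^n)^m$ vanishes on $\{d_i<t\}$. Hence
\[
 Z_t:=U-P_t(U-H_t)=(1-P_t)U+P_tH_t
\]
belongs to $V(\R^n)$, and \eqref{eq:gradient} applies to $Z_t|_O$. Moreover,
$\Theta_t$ is uniformly bounded on $L^2$ by Lemma~\ref{lem:energy}, and
$\|TP_tH_t\|_2\les t^{-1}\|H_t\|_2$ since $t\le1$. Thus
\begin{equation}\label{eq:repair}
\begin{aligned}
 \|\Theta_tT(1-P_t)U\|_2&\le\|\Theta_tTZ_t\|_2+\|\Theta_tTP_tH_t\|_2\\
 &\les t^{-1}\|(1-P_t)U\|_2+t^{-1}\|H_t\|_2 .
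\end{aligned}
\end{equation}
The last term is square summable by Corollary~\ref{cor:geometry}:
\[
 \sum_tt^{-2}\|H_t\|_2^2=\sum_{i=1}^m\int|U_i|^2\sum_{t\ge d_i/2}t^{-2}
 \les\sum_{i=1}^m\|U_i/d_i\|_2^2\les\|Tu\|_2^2 .
\]

\textbf{Step 2}: the Euclidean terms. The three terms that remain from
\eqref{eq:split} and~\eqref{eq:repair} involve neither $L$ nor $O$. Let
$q(t\zeta)$ be the Fourier multiplier of $P_t$. Then $q$ is an even Schwartz
function with $q(0)=1$, so $|1-q(\eta)|\les\min(|\eta|^2,1)$. Consequently,
\[
 \omega(\eta):=|\eta|^2|q(\eta)|^2+\frac{|1-q(\eta)|^2}{|\eta|^{1/2}}
 +\frac{|1-q(\eta)|^2}{|\eta|^2}\les\min\bigl(|\eta|,|\eta|^{-1}\bigr)^{1/2},
\]
and $\sum_t\omega(t\zeta)\les1$. Plancherel's theorem, Lemma~\ref{lem:average}
and $|\zeta||\hat U|\le|\hat F|$ now give
\begin{multline*}
 \sum_t\Bigl(t^2\|\nabla P_tF\|_2^2+\|\A_t(1-P_t)F\|_2^2
 +t^{-2}\|(1-P_t)U\|_2^2\Bigr)\\
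 \les\int\sum_t\omega(t\zeta)\,|\hat F(\zeta)|^2\dd\zeta
 \les\|F\|_2^2 .
\end{multline*}
As $\|F\|_2\les\|Tu\|_2$ by Corollary~\ref{cor:geometry}, the proof is complete.
\end{proof}

\section{Carleson measure estimate and conclusion}\label{sec:carleson}

It remains to control the principal part. We are going to show
\begin{equation}\label{eq:carleson}
 \sum_{R\subseteq Q}\|\gamma_R\|^2\les|Q|\qquad(Q\in\Box),
\end{equation}
where $\|\gamma_R\|$ is the operator norm.

\subsection{Construction of test functions}

On $O$, the function $b$ below equals $(1+\tau^2TT^*B)^{-1}(\chi\xi)$. Up to the
cutoff and a constant factor, this is the test function of~\cite{BHSTW}, which
has its origin in~\cite{AHLMT,AKM-QE}. We continue it to $\R^n$ by means
of~$\cE$.

\begin{proposition}\label{prop:test}
There is a constant $K\les1$ such that for each $Q\in\Box$ and each unit vector
$\xi\in\C^N$ some $b\in L^2(Q)^N$ satisfies
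\begin{equation}\label{eq:test}
 |(b)_Q-\xi|\le\frac12,\qquad
 \int_Q|b|^2+\sum_{R\subseteq Q}\|\gamma_R(b)_R\|_2^2\le K|Q| .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell=\ell(Q)$ and $\tau=\eps\ell$, with $\eps\in(0,1)$ to be chosen. The
implicit constants below do not depend on $\eps$. With the cutoff
$\chi=\max(0,1-\dist(\cdot,Q)/\ell)$, define
\[
 F=\chi\xi,\qquad w=\tau\,\Theta_\tau F,\qquad W=\cE w,\qquad b=F-TW .
\]
We have $\|F\|_2+\ell\|\nabla F\|_2\les|Q|^{1/2}$. Lemma~\ref{lem:energy} and
Corollary~\ref{cor:geometry} give
\begin{equation}\label{eq:W}
 \|w\|_2+\|W\|_2\les\tau|Q|^{1/2},\qquad\|TW\|_2\les|Q|^{1/2}.
\end{equation}
In particular, $\|b\|_2^2\les|Q|$.

\textbf{Step 1}: the mean value. By Lemma~\ref{lem:average}, H\"older's
inequality and~\eqref{eq:W},
\[
 \|\A_\ell\nabla W\|_2^2\les\ell^{-1/2}\int|\zeta|^{3/2}|\hat W|^2\dd\zeta
 \le\ell^{-1/2}\|W\|_2^{1/2}\|\nabla W\|_2^{3/2}\les\eps^{1/2}|Q| .
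\]
Also $\|\A_\ell W\|_2^2\le\|W\|_2^2\les\eps^2|Q|$, since $\ell\le1$. Hence
$|(b)_Q-\xi|^2=|(TW)_Q|^2\les\eps^{1/2}$. Fix $\eps$, independently of $Q$ and
$\xi$, so small that the first part of~\eqref{eq:test} holds.

\textbf{Step 2}: the sum. Equation~\eqref{eq:theta} for $\Theta_\tau F$ says that
$(Bb,T\varphi)_O=\tau^{-2}(w,\varphi)_O$ for all $\varphi\in V(O)$. Inserting
this in the equation for $\Theta_tb$ shows $\Theta_tb=t\tau^{-2}R_tw$, so
$\|\Theta_tb\|_2\les t\tau^{-1}|Q|^{1/2}$. Together with Lemma~\ref{lem:S}(b) for
$F$ and Proposition~\ref{prop:ppa} for $w$, we obtain
\begin{align*}
 \sum_{R\subseteq Q}\|\gamma_R(b)_R\|_2^2
 &\les\sum_{t\le\ell}\Bigl(\|\Theta_tb\|_2^2+S_t(F)^2+S_t(T\cE w)^2\Bigr)\\
 &\les\sum_{t\le\ell}\Bigl(\frac{t^2}{\tau^2}+\frac{t^2}{\ell^2}\Bigr)|Q|
 +\|Tw\|_2^2\les\eps^{-2}|Q| .\qedhere
\end{align*}
\end{proof}

\subsection{Minimization argument}

The second main step uses nothing about the maps $\gamma_R$ other than their
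linearity and~\eqref{eq:test}.

\begin{lemma}\label{lem:min}
Let $\gamma_R$, $R\in\Box$, be linear maps from $\C^N$ into Hilbert spaces.
Suppose that for each $Q\in\Box$ and each unit vector $\xi\in\C^N$ some
$b\in L^2(Q)^N$ satisfies~\eqref{eq:test}. Then
\[
 \sum_{R\subseteq Q}\|\gamma_R\|^2\le16K^2N|Q|\qquad(Q\in\Box).
\]
\end{lemma}

\begin{proof}
The hypothesis persists if some $\gamma_R$ are replaced by $0$, so we may assume
that only finitely many are nonzero. For $f\in L^2(Q)^N$ and $\xi\in\C^N$ put
\[
 J_Q(f,\xi)=\int_Q|f-\xi|^2+\sum_{R\subseteq Q}\|\gamma_R(f)_R\|^2,
 \qquad \mu(Q)=\sum_{j=1}^N\inf_fJ_Q(f,e_j),
\]
where $e_1,\dots,e_N$ is the standard basis. Taking $f=0$ shows
$0\le\mu(Q)\le N|Q|$. We claim that
\begin{equation}\label{eq:telescope}
 \|\gamma_Q\|^2\le16K^2\Bigl(\mu(Q)-\sum_{Q'}\mu(Q')\Bigr),
\end{equation}
where $Q'$ runs over the $2^n$ dyadic children of $Q$. The lemma follows by
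summing~\eqref{eq:telescope} over the dyadic subcubes of a given cube, because
the right-hand sides telescope.

\textbf{Step 1}: the minimizers. The expression $\|f\|_Q^2:=J_Q(f,0)$ defines an
equivalent Hilbert norm on $L^2(Q)^N$, with inner product
$\langle\cdot,\cdot\rangle_Q$. The Riesz representation theorem provides
$g_\xi\in L^2(Q)^N$, depending linearly on $\xi$, with
\[
 \langle f,g_\xi\rangle_Q=\int_Q\langle f,\xi\rangle\qquad(f\in L^2(Q)^N).
\]
Since $J_Q(f,\xi)=\|f-g_\xi\|_Q^2-\|g_\xi\|_Q^2+|Q||\xi|^2$, the function $g_\xi$
minimizes $J_Q(\cdot,\xi)$. Define $G\in\C^{N\times N}$ by $G\xi=(g_\xi)_Q$.

\textbf{Step 2}: $G$ is invertible. Let $|\xi|=1$ and take $b$
from~\eqref{eq:test}. Then
\[
 \frac{|Q|^2}4\le\Bigl|\int_Q\langle b,\xi\rangle\Bigr|^2
 =|\langle b,g_\xi\rangle_Q|^2\le K|Q|\,\|g_\xi\|_Q^2
 =K|Q|^2\langle G\xi,\xi\rangle .
\]
Thus $|G\xi|\ge1/(4K)$, that is, $\|G^{-1}\|\le4K$.

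\textbf{Step 3}: comparison with the children. By definition,
\[
 J_Q(f,\xi)=\|\gamma_Q(f)_Q\|^2+\sum_{Q'}J_{Q'}(f|_{Q'},\xi).
\]
Insert $\xi=e_j$ and $f=g_{e_j}$, and sum over $j$. As the Hilbert--Schmidt norm
dominates the operator norm,
\[
 \mu(Q)-\sum_{Q'}\mu(Q')\ge\sum_{j=1}^N\|\gamma_QGe_j\|^2\ge\|\gamma_QG\|^2
 \ge\frac{\|\gamma_Q\|^2}{\|G^{-1}\|^2}.
\]
By Step~2, this proves~\eqref{eq:telescope}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:test} and Lemma~\ref{lem:min} give~\eqref{eq:carleson}. Let
$u\in V(O)$ and $F=T\cE u$, so that $\Theta_tTu=\Theta_tF$. By
Proposition~\ref{prop:ppa}, Lemma~\ref{lem:carleson} and
Corollary~\ref{cor:geometry},
\[
 \sum_t\|\Theta_tTu\|_2^2=\sum_{Q\in\Box}\|\Theta_QF\|_2^2
 \le2\sum_tS_t(F)^2+2\sum_{Q\in\Box}\|\gamma_Q\|^2|(F)_Q|^2\les\|Tu\|_2^2 .
\]
This is~\eqref{eq:QE}, and Proposition~\ref{prop:reduction} completes the proof.
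\end{proof}

\begin{remark}
The proof gives the square root property whenever the conclusion of
Corollary~\ref{cor:geometry} holds. For pure Dirichlet conditions one can extend
by zero, and the only requirement left is
\[
 \|u/\dist(\cdot,\partial O)\|_2\les\|u\|_2+\|\nabla u\|_2
 \qquad(u\in C_c^\infty(O)).
\]
By Ancona's theorem~\cite{Ancona}, this holds on every simply connected domain
$O\subsetneq\R^2$, whether or not its boundary is Ahlfors--David regular.
\end{remark}

\end{document}
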